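\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\n}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Boundary regularity]{Boundary regularity for minimizing polyharmonic maps and its critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that minimizers of $\int|\nabla^ku|^2$ among maps from a domain in $\R^m$ into an arbitrary closed manifold are regular in a full neighborhood of the boundary if $k\le2$ or $m\le 2k+6$. The bound $2k+6$ is optimal for all large $k$, and for every $k\ge3$ boundary regularity fails in high dimensions. For biharmonic maps we extend Mazowiecka's theorem to $C^{1,\alpha}$ domains and to $W^{2,p}$ data in the optimal range $p>m/2$, with a uniform neighborhood. We also prove partial regularity for all orders, dimensions and targets.
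\end{abstract}

\maketitle

\section{Introduction}

This article concerns the behavior of \emph{minimizing} polyharmonic maps near the boundary. For second order problems the picture is classical. Minimizers may be singular in the interior, but not near a boundary carrying smooth Dirichlet data. This is due to Schoen and Uhlenbeck \cite{SU} for harmonic maps and to Hardt and Lin \cite{HL} for $p$-harmonic maps.

Our setting is as follows. Let $\n\subset\R^\ell$ be a smooth compact submanifold without boundary, let $\Omega\subset\R^m$ be a bounded domain, and put
\[
E_k(u)=\int_\Omega|\nabla^ku|^2\,dx,\qquad u\in W^{k,2}(\Omega,\n).
\]
We call $u$ \emph{minimizing} if $E_k(u)\le E_k(v)$ whenever $v\in W^{k,2}(\Omega,\n)$ and $u-v\in W_0^{k,2}$. For $k=2$ these are exactly the minimizers of $\int|\Delta u|^2$. Given a map $\vp$ into $\n$, defined on a neighborhood $U\subset\R^m$ of $\partial\Omega$, we impose the Dirichlet condition
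\begin{equation}\label{dir}
\nabla^ju=\nabla^j\vp\quad\text{on }\partial\Omega,\qquad 0\le j\le k-1,
\end{equation}
in the sense of traces.

For $k=2$, interior partial regularity was established by Chang, Wang and Yang \cite{CWY}, C.~Wang \cite{W} and Scheven \cite{S}. Mazowiecka \cite{M} proved that minimizing biharmonic maps are smooth near $\partial\Omega$ if $\partial\Omega$ and $\vp$ are smooth. Her proof uses the $\eps$-regularity theorem of Gong, Lamm and Wang \cite{GLW} and the boundary monotonicity formula of Altuntas \cite{A}. Altuntas and Scheven \cite{AS} then treated certain nonminimizing critical points, for targets without biharmonic $4$-spheres and $4$-halfspheres. That extension is independent of ours.

Less is known for $k\ge3$. If $m=2k$, weak solutions are smooth in the interior \cite{GS} and continuous up to the boundary \cite{LW}. If $m>2k$, Gastel \cite{G} proved interior partial regularity of minimizers under the assumption $\pi_1(\n)=\dots=\pi_{2k-1}(\n)=0$. Blatt \cite{B} found an interior monotonicity formula for $k=3$ in a restricted range of dimensions. We know of no earlier result on full boundary regularity for $k\ge3$ and $m>2k$.

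{\bf Statement of results.} Let $\Omega_\delta=\{x\in\overline\Omega:\dist(x,\partial\Omega)<\delta\}$.

\begin{theorem}\label{main}
Let $m>2k$ and assume that
\begin{equation}\label{range}
k\le2,\qquad\text{or}\qquad k=3\text{ and }m\le30,\qquad\text{or}\qquad m\le2k+6.
\end{equation}
Let $\partial\Omega$ be of class $C^{1,\alpha}$ with $\alpha>0$, let $\vp\in W^{k,p}(U,\n)$ with $p>m/k$, and let $u$ be a minimizing map satisfying \eqref{dir}. Then for some $\delta>0$ the map $u$ is H\"older continuous in $\Omega_\delta$ and smooth in $\Omega_\delta\cap\Omega$. If $\partial\Omega$ and $\vp$ are smooth, then $u\in C^\infty(\Omega_\delta,\n)$.

The number $\delta$ and the H\"older estimate depend only on $k,p,\Omega,U,\n$ and on upper bounds for $\|\vp\|_{W^{k,p}}$ and $E_k(u)$.
\end{theorem}

The case $k=2$ contains the main theorem of \cite{M}. The range of $p$ is optimal, since for $p=m/k$ the boundary values themselves may be discontinuous. One would like to remove \eqref{range}, but this is impossible.

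\begin{theorem}\label{counter}
There are numbers $k_0$ and $m_0(k)$ with the following property. Assume that
\[
\text{\rm(i)}\ \ k\ge k_0\text{ and }m=2k+7,\qquad\text{or}\qquad\text{\rm(ii)}\ \ k\ge3\text{ and }m\ge m_0(k).
\]
Then there exist a smooth bounded convex domain $\Omega\subset\R^m$ with $0\in\partial\Omega$, a smooth closed hypersurface $\n\subset\R^4$ and a smooth datum $\vp$ for which the minimizer is unique, is smooth in $\overline\Omega\setminus\{0\}$, and has no limit at $0$.
\end{theorem}

Thus full boundary regularity holds in all dimensions if and only if $k\le2$. For $k\ge k_0$, the first dimension in which it fails is exactly $2k+7$. Adding variables on which the map does not depend gives local counterexamples in all higher dimensions. We do not compute $k_0$, and we do not determine the critical dimension for the finitely many orders $3\le k<k_0$.

Partial regularity survives in every dimension. The next result removes the topological assumption from Gastel's theorem and extends it to the boundary.

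\begin{theorem}\label{partial}
Let $m>2k$ be arbitrary and let $\Omega,\vp,u$ be as in Theorem~\ref{main}. There is a closed set $\Sigma\subset\overline\Omega$ with $\mathcal H^{m-2k}(\Sigma)=0$ such that $u$ is locally H\"older continuous in $\overline\Omega\setminus\Sigma$ and smooth in $\Omega\setminus\Sigma$. If $\partial\Omega$ and $\vp$ are smooth, then $u$ is smooth in $\overline\Omega\setminus\Sigma$.
\end{theorem}

As in \cite{SU,HL,M}, we prove Theorem~\ref{main} by showing that boundary tangent maps are constant. Monotonicity comes from the sign of a Mellin symbol, in the spirit of Maz'ya's weighted positivity \cite{Ma}. To reach $m=2k+6$ we use the boundary condition, through an uncertainty inequality on the hemisphere. It is observed in \cite{M} that no higher order version of Luckhaus's lemma \cite{L} is available. We prove a substitute for maps close to a constant. It combines the idea of Luckhaus with the opening of maps \cite{BL,BPV} and with averaging in the manner of Federer and Fleming \cite{FF}. The maps in Theorem~\ref{counter} spiral as they approach the origin, and they are minimizing because they solve a convex obstacle problem.

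{\bf Outline of the article.} Section~\ref{s2} contains the basic facts and the monotonicity inequality. Section~\ref{s3} gives the comparison construction and proves Theorem~\ref{partial}. Theorem~\ref{main} is proved in Section~\ref{s4} and Theorem~\ref{counter} in Section~\ref{s5}. Higher regularity is deferred to the appendix.

{\bf Notation.} Throughout, $d=m-2k\ge1$ and $H^k=W^{k,2}$. We write $B_r=B_r(0)$, $Q_s=(-s,s)^m$, $x=(x',x_m)$, $\R^m_+=\{x_m>0\}$ and $f_{a,r}(x)=f(a+rx)$. We fix a smooth compactly supported map $\pi_\n:\R^\ell\to\R^\ell$ which is the nearest point projection near $\n$. The symbol $*$ denotes a contraction with constant coefficients.

\section{Facts on regularity of polyharmonic maps}\label{s2}

We extend $u$ by $\vp$ to $U\setminus\Omega$ and put $w=u-\vp$. Then $w$ is bounded, belongs to $H^k$, and vanishes outside $\Omega$. By the Sobolev embedding theorem there are $\alpha\in(0,1)$, $r_*>0$ and $\Lambda$ such that for every $a\in\partial\Omega$:
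\begin{itemize}
\item[(H1)] after a rigid motion taking $a$ to $0$, the domain coincides in $B_{r_*}$ with $\{x_m>g(x')\}$, where $g(0)=0$ and $|\nabla g(x')|\le\min\{1,\Lambda|x'|^\alpha\}$;
\item[(H2)] $\|\vp_{a,r}-\vp(a)\|_{H^k\cap L^\infty(B_1)}\le\Lambda r^\alpha$ for $0<r\le r_*$;
\item[(H3)] $\int_{B_{r_*}(a)}|\nabla^ku|^2\le\Lambda$.
\end{itemize}
Our estimates use only these properties and local minimality. Their constants depend only on $k,m,\n,\alpha,r_*,\Lambda$.

We recall three consequences of the Gagliardo--Nirenberg inequalities on a ball or cube:
\begin{gather}
\|fh\|_{H^k}\le C(\|f\|_\infty\|h\|_{H^k}+\|h\|_\infty\|f\|_{H^k}),\label{prod}\\
\|\nabla(F\circ f)\|_{H^{k-1}}^2+\sum_{j=1}^k\int|\nabla^jf|^{2k/j}\le C(F,\|f\|_\infty)\|\nabla f\|_{H^{k-1}}^2,\label{moser}\\
\|f\|_{H^{k-1}}\le\tau\|\nabla^kf\|_{L^2}+C_\tau\|f\|_{L^2}.\label{interp}
\end{gather}
Here $F$ is smooth and $\tau>0$ is arbitrary. The Euler--Lagrange equation is
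\begin{equation}\label{EL}
\int\nabla^ku\cdot\nabla^k\big(D\pi_\n(u)\zeta\big)=0\qquad\text{for }\zeta\in W^{k,2}_0\cap L^\infty(\Omega,\R^\ell).
\end{equation}
We use the scaled energy
\[
\E(a,r)=\|\nabla u_{a,r}\|^2_{H^{k-1}(B_1)}=\sum_{j=1}^kr^{2j-m}\int_{B_r(a)}|\nabla^ju|^2.
\]
The following lemma is proved in Appendix~\ref{app}; compare \cite{GS} for the interior case.

\begin{lemma}\label{smooth}
Assume that $\E(x,\rho)\le C\rho^{2\beta}$, with $0<\beta<1$, for all $x\in\overline\Omega$ near $a$ and all small $\rho$. If $a\in\Omega$, or if $\partial\Omega$ and $\vp$ are smooth, then $u$ is smooth near $a$ in $\overline\Omega$.
\end{lemma}

For a smooth compactly supported vector field $X$, let $V(f,X)$ be the derivative of $\int|\nabla^k(f\circ(\mathrm{id}+tX))|^2$ at $t=0$. A change of variables gives, for $f\in H^k$,
\begin{equation}\label{V}
\begin{split}
V(f,X)=\int\Big(&2k\sum_{i,j}\partial_iX^j\,\partial_i\nabla^{k-1}f\cdot\partial_j\nabla^{k-1}f-\operatorname{div}X\,|\nabla^kf|^2\\
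&+\sum_{j=1}^{k-1}\nabla^{k+1-j}X*\nabla^jf*\nabla^kf\Big).
\end{split}
\end{equation}
We use this formula as the definition whenever it converges. For smooth $f$ and compactly supported $X$ it equals $2\int(-\Delta)^kf\cdot(X\cdot\nabla f)$.

For the rest of this section we work in the coordinates of (H1) and put
\[
E(r)=r^{-d}\int_{B_r}|\nabla^kw|^2,\qquad D(f;\rho,R)=\sum_{j=0}^{k-1}\int_{B_R\setminus B_\rho}|x|^{2j-m}|\nabla^j(x\cdot\nabla f)|^2.
\]

\begin{lemma}\label{inner}
Let $r$ be small. Let $X\in C_c^\infty(B_r,\R^m)$ satisfy $|\nabla^jX|\le r^{1-j}$ for $0\le j\le k+1$, and $X^m\le0$ on $\{x_m=0\}$. Then
\[
r^{-d}V(w,X)\ge-Cr^{\alpha/2}(1+E(2r)).
\]
\end{lemma}

\begin{proof}
Put $\omega=r^\alpha$ and rescale $B_r$ to $B_1$, so that $|g|\le4\Lambda\omega$ in $B_2$. Fix $b\in C_c^\infty(B_2,[0,1])$ with $b=1$ on $B_1$, and let
\[
\Phi=\mathrm{id}+\sqrt\omega\,X-12\Lambda\omega\,b\,e_m.
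\]
Since $X^m(x)\le|x_m|$, this diffeomorphism of $B_2$ maps the complement of $\Omega$ into itself. By (H2), the map $\sigma=\vp-\vp\circ\Phi$ is $O(\omega)$ in $H^k\cap L^\infty$. Hence
\[
v=\pi_\n(\vp+w\circ\Phi)=\pi_\n(u\circ\Phi+\sigma)
\]
is a competitor. Moreover $v-u\circ\Phi=\int_0^1D\pi_\n(u\circ\Phi+s\sigma)\sigma\,ds$ has $H^k$ norm at most $C\omega(1+\|w\|_{H^k})$, by \eqref{prod} and \eqref{moser}. Minimality and Taylor's formula now give
\begin{align*}
\int_{B_2}|\nabla^kw|^2&\le\int_{B_2}|\nabla^k(w\circ\Phi)|^2+C\omega(1+\|w\|^2_{H^k})\\
&\le\int_{B_2}|\nabla^kw|^2+\sqrt\omega\,V(w,X)+C\omega(1+\|w\|^2_{H^k}).
\end{align*}
We conclude by \eqref{interp}.
\end{proof}

The next inequality takes the place of a monotonicity formula. It is the only source of the restriction on the dimension.

\begin{theorem}[Monotonicity inequality]\label{mono}
Assume that $k\le2$, or that $k=3$ and $m\le30$, or that $k\ge4$ and $m=2k+6$. Let $X_0=|x|^{-d}x$. There is $c>0$ such that
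\[
-V(f,X_0)\ge c\,D(f;0,\infty)\qquad\text{for all }f\in C_c^\infty(\R^m_+).
\]
\end{theorem}

\begin{proof}
\textsc{Step 1: The symbol.} On the product of $|x|^{i\xi}$ and a spherical harmonic of degree $l$, the operator $|x|^{2k}(-\Delta)^k$ acts as multiplication by
\[
P_l(\xi)=\prod_{j=0}^{k-1}(l+2j-i\xi)(l+2j+d+i\xi).
\]
Put $b_l=-\im P_l(\xi)/\xi$, which is even in $\xi$. We apply Plancherel's theorem in the variable $\log|x|$. The form $-V(\cdot,X_0)$ has symbol $2\xi^2b_l$, and $D$ is equivalent to the form with symbol $\xi^2(1+l^2+\xi^2)^{k-1}$. It therefore suffices to prove
\begin{equation}\label{symbol}
\sum_lb_l\|f_l\|_{L^2}^2\ge c\sum_l(1+l^2+\xi^2)^{k-1}\|f_l\|_{L^2}^2
\end{equation}
for $\xi>0$ and for smooth complex functions $f=\sum f_l$ compactly supported in the open upper hemisphere. Here $f_l$ is the component of degree $l$.

\textsc{Step 2: The case $k\le3$.} We have $\xi b_l=|P_l|\sin\Theta_l$, where
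\[
\Theta_l=\sum_{j=0}^{k-1}\vartheta_{l+2j},\qquad\vartheta_n=\int_n^{n+d}\frac{\xi\,ds}{s^2+\xi^2}\in\Big(0,\frac\pi2\Big).
\]
Clearly $\Theta_l\le\Theta_0$, and $\Theta_0<\pi$ if $k\le2$. If $k=3$, then
\[
b_0=d\big(3\xi^4-(d^2-12d-40)\xi^2+8(d+2)(d+4)\big).
\]
This is positive for $d\le24$, because then $d^2-12d-40<\sqrt{96}\,(d+2)$. So again $\Theta_0<\pi$. The limits of $\Theta_0$ at $\xi=0$ and $\xi=\infty$ are $\pi/2$ and $0$, so $\sup_\xi\Theta_0<\pi$. Consequently
\[
\sin\Theta_l\ge c\sin\vartheta_l=\frac{c\,d\,\xi}{|l+i\xi|\,|l+d+i\xi|},
\]
which gives \eqref{symbol} term by term.

\textsc{Step 3: An uncertainty inequality.} Now let $d=6$ and $f\ne0$. Put
\[
\lambda_l=l(l+m-2),\qquad W_l=\prod_{j=3}^{k-1}\big((l+2j)^2+\xi^2\big),\qquad A=(k+1)(k+2).
\]
Let $\langle\cdot\rangle$ denote the average over $l$ with weights $W_l\|f_l\|^2$. We claim that
\begin{equation}\label{uncertainty}
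\langle\lambda_l\rangle\ge(k-2)^2\frac A{A+\xi^2}-(k+2).
\end{equation}

Let $h$ be the Fourier transform of $|x|^{-6+i\xi}f(x/|x|)$. It is smooth away from the origin and homogeneous of degree $-2k-i\xi$. By Bochner's formula \cite[Chapter IV]{SW}, its components on the unit sphere are, up to a factor independent of $l$,
\[
h_l=i^{-l}\,\frac{\Gamma((l+2k+i\xi)/2)}{\Gamma((l+6-i\xi)/2)}\,f_l.
\]
The squared modulus of the quotient is $4^{3-k}W_l$. Thus $\langle\lambda_l\rangle$ is the Rayleigh quotient of $h$ on the sphere.

Fix a unit vector $e\in\R^{m-1}$. Because of the support of $f$, the function $s\mapsto h(e,s)$ has the form $\int_0^\infty e^{-isy}q(y)\,dy$. So does $G(s)=(1+is)^{k-2}h(e,s)$, which decays like $|s|^{-k-2}$. Hence $\im\int\overline GG'\,ds\le0$ by Plancherel's theorem. For $|\phi|<\pi/2$ put
\[
\psi(\phi)=(\cos\phi)^{k+2}h(e\cos\phi,\sin\phi)=e^{-i(k-2)\phi}(\cos\phi)^{-i\xi}G(\tan\phi).
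\]
With norms in $L^2(d\phi)$ we obtain
\[
\im\int\overline\psi\psi'\le-(k-2)\|\psi\|^2+\xi\int|\psi|^2\tan\phi.
\]
Therefore $(k-2)\|\psi\|\le\|\psi'\|+\xi\|\psi\tan\phi\|$, and by the Cauchy--Schwarz inequality
\[
(k-2)^2\|\psi\|^2\le(1+\xi^2/A)\big(\|\psi'\|^2+A\|\psi\tan\phi\|^2\big).
\]
On the other hand, $m-2=2(k+2)$, and an integration by parts shows that
\[
\int|\partial_\phi h|^2(\cos\phi)^{m-2}\,d\phi=\|\psi'\|^2+A\|\psi\tan\phi\|^2-(k+2)\|\psi\|^2.
\]
Integration over $e$ proves \eqref{uncertainty}.

\textsc{Step 4: The case $d=6$.} We have
\[
P_l=W_l\prod_{j=0}^2\big(\lambda_l+(2j-i\xi)(2k+4-2j+i\xi)\big).
\]
With $Y_l=\lambda_l+\xi^2+4k+4$, multiplying out gives
\[
\frac{b_l}{2kW_l}=3Y_l^2-4(k^2-4)\xi^2-16(k^2-1)\ge3Y_l^2-4k^2(\xi^2+4).
\]
From \eqref{uncertainty} and the inequalities $\frac1{1+t}\ge\frac{3-t}4$ and $(k-2)^2\le A$ we get
\[
\langle Y_l\rangle\ge\tfrac34(k^2+\xi^2)+5\ge\tfrac32k\sqrt{\xi^2+4}.
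\]
Hence $4k^2(\xi^2+4)\le\frac{16}9\langle Y_l^2\rangle$. It follows that $\sum b_l\|f_l\|^2\ge2k\sum W_lY_l^2\|f_l\|^2$, which implies \eqref{symbol}.
\end{proof}

\begin{lemma}\label{morrey}
For $k,m$ as in Theorem~\ref{mono} there are $R,C>0$ such that
\[
\sup_{0<r\le R}E(r)+D(w;0,R/2)\le C.
\]
\end{lemma}

\begin{proof}
Let $R$ be small, let $0<\rho<R/100$, and put $S=1+\sup_{[\rho,8R]}E$. Write $r=|x|$. Choose a smooth function $\chi(r)$ which is constant on $[0,\rho]$, equals $r^{-d}$ on $[2\rho,R]$, vanishes for $r\ge2R$, and satisfies
\[
-d\chi\le r\chi'\le0\quad\text{on }[0,R],\qquad|\chi^{(j)}|\le C_jr^{-d-j}.
\]
Let $X=\chi(r)x$. We split $X$ by a dyadic radial partition of unity and apply Lemma~\ref{inner} to each piece. This gives
\begin{equation}\label{m1}
-V(w,X)\le CR^{\alpha/2}S.
\end{equation}

Let $0\le\zeta\le1$ be a radial cut-off function supported in $B_R\setminus B_{2\rho}$, with $\zeta=1$ on $B_{R/2}\setminus B_{4\rho}$ and $|\nabla^j\zeta|\le C_jr^{-j}$. The composition of $\zeta w$ with $x\mapsto x-\Lambda|x|^{1+\alpha}e_m$ vanishes for $x_m<0$. By density, Theorem~\ref{mono} applies to it. Both sides of that inequality are quadratic forms in $r^{j-m/2}\nabla^jf$, $1\le j\le k$, whose coefficients are smooth and homogeneous of degree $0$. Undoing the change of variables alters the coefficients by $O(r^\alpha)$. Summing the errors over dyadic annuli, we find
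\begin{equation}\label{m2}
-V(\zeta w,X_0)\ge c\,D(w;4\rho,R/2)-CR^\alpha S.
\end{equation}

Consider now the integrand of $-V(w,X)+V(\zeta w,X_0)$ given by \eqref{V}. It vanishes on $B_{R/2}\setminus B_{4\rho}$. Its integral outside $B_{R/2}$ is at most $C(1+E(2R))$ in modulus. In $B_{4\rho}$, the part which is quadratic in $\nabla^kw$ equals
\[
(d\chi+r\chi')|\nabla^kw|^2-2kr\chi'(1-\zeta^2)|\partial_r\nabla^{k-1}w|^2\ge c\rho^{-d}\mathbf 1_{B_\rho}|\nabla^kw|^2.
\]
Each remaining term contains a factor $\nabla^jw$ with $j<k$. Since $w$ is bounded, \eqref{interp} bounds their integral by $\tau E(4\rho)+C_\tau$ for any $\tau>0$. Together with \eqref{m1} and \eqref{m2} this yields
\[
E(\rho)+D(w;4\rho,R/2)\le\big(\tfrac14+CR^{\alpha/2}\big)S+C(1+E(2R)).
\]
Fix $R$ with $CR^{\alpha/2}\le\frac14$. On $[R/100,8R]$ the function $E$ is bounded by (H2) and (H3). We take the supremum over $\rho\in[\rho_0,R/100)$, absorb the first term on the right, and let $\rho_0\to0$.
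\end{proof}

\section{Compactness at the boundary}\label{s3}

In this section $m>2k$ is arbitrary and $\kappa=1/(4m)$. The following estimate turns weak convergence to a constant into strong convergence.

\begin{theorem}\label{comp}
Let $G$ be either $\R^m$ or a set $\{x_m>g(x')\}$ with $\operatorname{Lip}g\le1$. Let $u,\vp\in H^k(B_1,\n)$. Assume that $w=u-\vp$ vanishes outside $G$ and that $u$ is minimizing in $G\cap B_1$. For all $\tau,K>0$ there are $\eps,C>0$, depending only on $\tau,K,k,m,\n$, such that if
\[
\|w\|_{H^k(B_1)}\le K,\qquad\|w\|_{L^2(B_1)}+\operatorname{osc}_{B_1}\vp\le\eps,
\]
then
\[
\|\nabla u\|^2_{H^{k-1}(B_\kappa)}\le\tau\|\nabla^kw\|^2_{L^2(B_1)}+C\|w\|^2_{L^2(B_1)}+C\|\nabla\vp\|^2_{H^{k-1}(B_1)}.
\]
\end{theorem}

\begin{proof}
\textsc{Step 1: A map into the $2k$-skeleton.} For $y\in\R^m$ let
\[
\varrho(y)=\Big(\sum_{|I|=2k+1}\Big(\sum_{i\in I}\cos^2\pi y_i\Big)^{-1}\Big)^{-1/2},
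\]
where $I$ runs over subsets of $\{1,\dots,m\}$. This periodic function is comparable to the distance from a locally finite union $Z$ of planes of codimension $2k+1$. Hence $\varrho^{-2k}$ is locally integrable. Also $|\nabla^j\varrho|\le C\varrho^{1-j}$.

Let $H$ be smooth and nondecreasing, with $H=0$ on $(-\infty,-1]$ and $H=1$ on $[1,\infty)$. For $y\notin Z$ put
\[
\Psi_i(y)=\lfloor y_i\rfloor+H\Big(\frac{4m\,(y_i-\lfloor y_i\rfloor-\frac12)}{\varrho(y)}\Big).
\]
Then $\Psi$ is smooth off $Z$, $|\nabla^j\Psi|\le C\varrho^{-j}$ for $j\ge1$, and $|\Psi_i-y_i|\le1$. If $\Psi_i(y)\notin\Z$, then $|\cos\pi y_i|<\varrho(y)/m$. By the definition of $\varrho$, this happens for at most $2k$ indices.

Next let $\lambda:\R\to\R$ be smooth and nondecreasing, with $\lambda(t+2)=\lambda(t)+2$ and $\lambda=0$ on $[-1,0]$. Put
\[
\Gamma(y)=(\lambda(\Psi_i(y)))_{i=1}^m,\qquad P(y)=\Gamma(y)-y-6m\,e_m.
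\]
The map $P$ is bounded and $(2\Z)^m$-periodic, and $P_m\le-|P'|$.

\textsc{Step 2: The comparison map.} Let $M=M(m)$ be large and let $h>0$ be small. There is $s=2nh\in[\kappa,2\kappa]$, with $n\in\mathbb N$, such that the layer $A=Q_{s+2Mh}\setminus Q_{s-2Mh}$ satisfies
\[
\int_A|\nabla^kw|^2\le Ch\int_{B_1}|\nabla^kw|^2.
\]
Let $Q=Q_{s+Mh}$. Choose $b\in C_c^\infty(Q,[0,1])$ with $b=1$ on $Q_{s+5h}$, $|\nabla^jb|\le Ch^{-j}$ and $h|\nabla b|\sup|P|\le\frac12$. Choose a smooth $\psi_0:\R\to[0,1]$ which equals $1$ on $[-2n,2n+1]$ and vanishes outside $(-2n-1,2n+2)$. Put $\psi(y)=1-\prod_i\psi_0(\Psi_i(y))$. For $z\in[0,2]^m$ define
\[
T_z(x)=x+h\,b(x)P(x/h+z),\qquad w_z(x)=\psi(x/h+z)\,w(T_z(x)).
\]
Then $w_z=w$ outside $Q$ and $w_z=0$ on $Q_{s-3h}$. Since $T_z$ maps the complement of $G$ into itself, $w_z=0$ outside $G$.

For fixed $y$, the map $x\mapsto x+hb(x)P(y)$ is a diffeomorphism with Jacobian at least $\frac12$. By periodicity and Fubini's theorem, every Borel function $f\ge0$ therefore satisfies
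\begin{equation}\label{average}
\int_{[0,2]^m}\int_{Q\setminus Q_{s-3h}}\varrho(x/h+z)^{-2k}f(T_z(x))\,dx\,dz\le C\int_Af.
\end{equation}
Suppose for a moment that $w$ is smooth. The chain rule gives
\[
|\nabla^jw_z|\le C\varrho(x/h+z)^{-j}\sum_{i\le j}h^{i-j}|\nabla^iw|\circ T_z.
\]
As $Z$ has codimension at least $3$, it follows that $w_z\in H^k$. By \eqref{average},
\begin{equation}\label{energy}
\int\|w_z\|^2_{H^k(Q)}\,dz\le C\int_A|\nabla^kw|^2+C_h\|w\|^2_{H^{k-1}(B_1)}.
\end{equation}

Let $\mu_z$ be the essential supremum of $|w\circ T_z|$ on the set where $0<\psi(y)<1$, with $y=x/h+z$. On this set $b=1$, and for some $i$ we have $\Psi_i(y)\notin\Z$ but $\lambda(\Psi_i(y))\in2\Z$. Since $\lambda(\Z)\subset2\Z$, at most $2k-1$ coordinates of $\Gamma(y)$ lie outside $2\Z$. Thus $T_z(x)=h(\Gamma(y)-z-6me_m)$ lies in the $(2k-1)$-skeleton of a translated grid of mesh $2h$. On a face of dimension $2k-1$ the embedding $H^k\subset C^0$ is compact. Summing over the faces and integrating in $z$, we obtain for every $\sigma>0$
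\begin{equation}\label{sup}
\int\mu_z^2\,dz\le\sigma\|w\|^2_{H^k(B_1)}+C_{h,\sigma}\|w\|^2_{L^2(B_1)}.
\end{equation}
The map $w\mapsto w_z$ is linear. By approximation, \eqref{average} and Fatou's lemma, \eqref{energy} and \eqref{sup} hold for all $w\in H^k(B_1)$, and $w_z\in H^k(B_1)$ for a.e.\ $z$.

\textsc{Step 3: Conclusion.} Choose $z$ for which the integrands on the left of \eqref{energy} and \eqref{sup} are at most three times their averages. Given $h$, we can make $\mu_z$ as small as we wish by choosing first $\sigma$ and then $\eps$. Where $\psi<1$ we have $|w_z|\le\mu_z$. Where $\psi=1$ we have $\vp+w_z=u\circ T_z+(\vp-\vp\circ T_z)$. So $\vp+w_z$ is uniformly close to $\n$, and $\pi_\n(\vp+w_z)$ is a competitor. By minimality, \eqref{moser} and \eqref{energy},
\[
\int_Q|\nabla^ku|^2\le Ch\int_{B_1}|\nabla^kw|^2+C_h\|w\|^2_{H^{k-1}(B_1)}+C\|\nabla\vp\|^2_{H^{k-1}(B_1)},
\]
with $C$ independent of $h$. The last two terms also control the lower derivatives of $u$. It remains to choose $h$ small and to use \eqref{interp}.
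\end{proof}

We call a ball $B_r(a)$ \emph{admissible} if $a\in\partial\Omega$ or $B_r(a)\subset\Omega$.

\begin{lemma}\label{epsreg}
There are $\eps_0,r_0,\beta,C>0$ such that if $B_r(a)$ is admissible, $r\le r_0$ and $\E(a,r)\le\eps_0$, then
\[
\E(x,\rho)\le C(\rho/r)^{2\beta}\qquad\text{for }x\in B_{r/8}(a)\cap\overline\Omega,\quad\rho\le r/8.
\]
In particular, by Campanato's theorem, $u$ is H\"older continuous in $B_{r/16}(a)\cap\overline\Omega$.
\end{lemma}

\begin{proof}
Put $\E^*(a,r)=\max\{\E(a,r),r^\alpha\}$. We claim that there is $n$ such that
\begin{equation}\label{decay}
\E(a,\kappa^nr)\le\tfrac12\E^*(a,r)
\end{equation}
for all admissible balls for which $\E^*(a,r)$ is small enough.

Take any sequence of admissible balls, all of the same type, with $\eps_i^2=\E^*(a_i,r_i)\to0$. The maps and domains may vary with $i$. Rescale to obtain maps $u_i$ on $B_1$. In the boundary case let $\vp_i$ be the rescaled datum. In the interior case let $\vp_i$ be a point of $\n$ nearest to the mean of $u_i$. Then $\vp_i-\vp_i(0)=o(\eps_i)$ in $H^k\cap L^\infty$. By Poincar\'e's inequality we may assume that $\vp_i(0)\to p$ and $(u_i-\vp_i)/\eps_i\rightharpoonup v$ in $H^k$, with $\|v\|_{H^k}\le C$.

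The component of $u_i-\vp_i$ normal to $\n$ at $\vp_i$ is $O(|u_i-\vp_i|^2)$, so $v$ takes values in $T_p\n$. By \eqref{moser}, $D\pi_\n(u_i)\to D\pi_\n(p)$ in $H^k$. Hence \eqref{EL} gives $\Delta^kv=0$ in $B_1$ in the interior case. In the boundary case it gives $\Delta^kv=0$ for $x_m>0$, while $v=0$ for $x_m<0$. By linear theory, $|\nabla v|\le C$ in $B_{1/2}$.

Let $\gamma_j=\limsup_i\eps_i^{-2}\E(a_i,\kappa^jr_i)$. We apply Theorem~\ref{comp} at scale $\kappa^j$, with $K=1$ and a fixed small $\tau$. In the interior case we take for $\vp$ a point of $\n$ nearest to the mean of $u_i$ on $B_{\kappa^j}$. The result is
\[
\gamma_{j+1}\le\tfrac12\gamma_j+C\kappa^{2j},\qquad\gamma_0\le1.
\]
Thus $\gamma_n<\frac12$ for some $n$ independent of the sequence. This proves \eqref{decay}.

Iteration gives $\E^*(a,\rho)\le C(\rho/r)^{2\beta}\E^*(a,r)$ whenever $\E^*(a,r)$ is small. If $B_r(a)\subset\Omega$, we apply this to $B_{r/2}(x)$. If $a\in\partial\Omega$, let $b$ be a boundary point nearest to $x$ and let $t=|x-b|$. The estimate for $B_{r/2}(b)$ covers the radii $\rho\ge t$, because then $B_\rho(x)\subset B_{2\rho}(b)$. It also shows that $\E^*(x,t)$ is small. The estimate for $B_t(x)$ then covers the radii $\rho<t$.
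\end{proof}

\begin{proof}[Proof of Theorem~\ref{partial}]
By \eqref{moser}, the function $f=\sum_{j=1}^k|\nabla^ju|^{2k/j}$ is integrable near $\overline\Omega$. Hence $r^{-d}\int_{B_r(a)}f\to0$ for $\mathcal H^d$-a.e.\ $a\in\overline\Omega$. At such points $\E(a,r)\to0$ by H\"older's inequality, and Lemmas~\ref{epsreg} and~\ref{smooth} apply.
\end{proof}

\section{Tangent maps at the boundary}\label{s4}

We show that pushing a nonconstant homogeneous map into the half-space lowers its energy. This idea goes back to \cite{HL} and is used for $k=2$ in \cite{M}. A Gaussian cut-off makes the computation possible for all $k$.

\begin{lemma}\label{liouville}
Let $\gamma=e^{-|x|^2/2}$. There are $a_1,\dots,a_k>0$ such that every $v\in H^k_{loc}(\R^m,\R^\ell)$ which is homogeneous of degree $0$ satisfies
\[
V(v,\gamma e_m)=\sum_{j=1}^ka_j\int x_m\gamma\,|\nabla^jv|^2.
\]
\end{lemma}

\begin{proof}
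Let $L=-\Delta+x\cdot\nabla=\sum_i\partial_i^*\partial_i$, where $\partial_i^*=x_i-\partial_i$ is the adjoint of $\partial_i$ in $L^2(\gamma\,dx)$. The distribution $(-\Delta)^jv$ is homogeneous of degree $-2j$. Therefore
\[
(-\Delta)^kv=L(L+2)\cdots(L+2k-2)v.
\]
Write $(t)_j=t(t-1)\cdots(t-j+1)$. Since $(t+c)(t)_j=(t)_{j+1}+(c+j)(t)_j$, we have $t(t+2)\cdots(t+2k-2)=\sum_{j=1}^ka_j(t)_j$ with all $a_j>0$. The relation $\partial_iL=(L+1)\partial_i$ shows that $(L)_j=(\nabla^j)^*\nabla^j$. Thus
\[
\int\nabla^kv\cdot\nabla^k(\gamma\zeta)=\sum_{j=1}^ka_j\int\gamma\,\nabla^jv\cdot\nabla^j\zeta
\]
for test functions $\zeta$. By approximation this holds for $\zeta_h=(v(\cdot+he_m)-v(\cdot-he_m))/h$. As $h\to0$,
\begin{align*}
\int\gamma\,\nabla^jv\cdot\nabla^j\zeta_h&=\int\frac{\gamma(x)-\gamma(x+he_m)}h\,\nabla^jv(x)\cdot\nabla^jv(x+he_m)\,dx\\
&\to\int x_m\gamma\,|\nabla^jv|^2.
\end{align*}
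Also $\zeta_h\to2\partial_mv$ in $H^{k-1}_{loc}$. Hence, by the Leibniz rule, $\int\nabla^kv\cdot\nabla^k(\gamma\zeta_h)$ tends to the expression \eqref{V} with $X=\gamma e_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\textsc{Step 1: Reductions.} The map $(x,z)\mapsto u(x)$ is locally minimizing in $\Omega\times\R^n$, as one sees by comparing on each slice. It satisfies (H1)--(H3). So we may assume that $k,m$ are as in Theorem~\ref{mono}.

By Lemmas~\ref{epsreg} and~\ref{smooth}, it suffices to find a uniform $\rho>0$ such that for each $a\in\partial\Omega$ there is $r\in[\rho,r_0]$ with $\E(a,r)\le\eps_0$. Suppose that there is no such $\rho$. Then there are minimizers $u_i$, satisfying (H1)--(H3) with the same constants, and numbers $\rho_i\to0$, such that at the boundary point $0$
\begin{equation}\label{contra}
\E_{u_i}(0,r)>\eps_0\qquad\text{for all }r\in[\rho_i,r_0].
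\end{equation}

\textsc{Step 2: Homogeneity.} Let $w_i=u_i-\vp_i$. By Lemma~\ref{morrey} and the pigeonhole principle there are $r_i$ and $L_i\to\infty$ with
\[
r_i/\rho_i\to\infty,\qquad L_ir_i\to0,\qquad D(w_i;r_i/L_i,L_ir_i)\to0.
\]
By the same lemma, a subsequence of $v_i=w_i(r_i\,\cdot)$ converges weakly in $H^k_{loc}(\R^m)$ to a map $v$. Since $x\cdot\nabla v_i\to0$ in $H^{k-1}_{loc}(\R^m\setminus\{0\})$, the limit is homogeneous of degree $0$. It vanishes for $x_m<0$. Moreover,
\[
|x|\,\partial_r\nabla^{k-1}v_i=\nabla^{k-1}(x\cdot\nabla v_i)-(k-1)\nabla^{k-1}v_i
\]
converges strongly in $L^2_{loc}(\R^m\setminus\{0\})$.

\textsc{Step 3: The limit vanishes.} Let $\psi=\psi(|x|)$ be smooth, nonincreasing, compactly supported and constant near $0$. Lemmas~\ref{inner} and~\ref{morrey} give $\liminf V(v_i,-\psi e_m)\ge0$. By \eqref{V},
\[
V(v_i,-\psi e_m)=\int\psi'\frac{x_m}{|x|}|\nabla^kv_i|^2-2k\int\psi'\,\partial_r\nabla^{k-1}v_i\cdot\partial_m\nabla^{k-1}v_i+\dots,
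\]
where each omitted term has a factor of order less than $k$. All terms except the first contain a strongly convergent factor, so they pass to the limit. The first term is upper semicontinuous, because $\psi'\le0$ and $x_m\ge-o(1)$ on the support of $\psi v_i$. Hence $V(v,\psi e_m)\le0$.

Now take $\psi'=\gamma'\zeta_n$, where $\zeta_n$ is a standard cut-off function for the range $1/n\le|x|\le n$. Dominated convergence gives $V(v,\gamma e_m)\le0$. Since $v=0$ for $x_m<0$, Lemma~\ref{liouville} shows that $v=0$.

\textsc{Step 4: Strong convergence.} We now know that $v_i\to0$ in $L^2(B_1)$. Theorem~\ref{comp}, in which $\tau$ is arbitrary, gives $\E_{u_i}(0,\kappa r_i)\to0$. This contradicts \eqref{contra}.
\end{proof}

\section{Singularities at the boundary}\label{s5}

In this section $k\ge3$, $\theta=x_m/|x|\in[0,1]$ and $\varrho=\sqrt{1-\theta^2}$. Boggio's formula \cite[Chapter 2]{GGS} for the Dirichlet Green function of $(-\Delta)^k$ in $\R^m_+$ can be written as
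\[
c_{k,m}\,(x_m\tilde x_m)^k\int_0^1\tau^{k-1}\big(|x-\tilde x|^2+4\tau x_m\tilde x_m\big)^{-m/2}d\tau,\qquad c_{k,m}>0.
\]
We integrate it in polar coordinates against $|\tilde x|^{i\xi-2k}$ times a function of $\tilde\theta$. This leads to the kernel
\begin{equation}\label{kernel}
K_\xi(\theta,\tilde\theta)=(\theta\tilde\theta)^k\int_0^1\!\int_{-1}^1\!\int_\R\frac{\tau^{k-1}(1-s^2)^{(m-4)/2}\,e^{(d/2+i\xi)t}}{(\cosh t-X)^{m/2}}\,dt\,ds\,d\tau,
\end{equation}
where $X=\varrho\tilde\varrho s+(1-2\tau)\theta\tilde\theta$. Namely, let $h\in C_c^\infty((0,1),\C)$ and $f=K_\xi h:=\int K_\xi(\cdot,\tilde\theta)h(\tilde\theta)\,d\tilde\theta$. Then $|x|^{i\xi}f(\theta)$ is smooth in $\overline{\R^m_+}\setminus\{0\}$, has zero Dirichlet data, and satisfies
\begin{equation}\label{solve}
(-\Delta)^k\big(|x|^{i\xi}f(\theta)\big)=c'_{k,m}\,\varrho^{3-m}|x|^{i\xi-2k}h(\theta),\qquad c'_{k,m}>0.
\end{equation}
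Thus, up to a positive weight, $K_\xi$ is the Green function of the ordinary differential operator
\begin{equation}\label{ode}
\prod_{j=0}^{k-1}\big(-\Delta_S+(2j-i\xi)(m-2-2j+i\xi)\big),\qquad\Delta_S=\varrho^2\partial_\theta^2-(m-1)\theta\partial_\theta.
\end{equation}
In particular, it is of class $C^{2k-2}$ across the diagonal, continuously in $\xi$. Given $\theta_0\in(0,1)$, we put
\[
F_\xi(\theta)=\big|K_\xi(\theta,\theta_0)/K_\xi(\theta_0,\theta_0)\big|.
\]

\begin{lemma}\label{criterion}
Assume that there are $\theta_0\in(0,1)$ and a compact interval $\Xi\subset(0,\infty)$ with the following properties.
\begin{itemize}
\item[(a)] $\re K_\xi(\theta_0,\theta_0)<0$ on $\Xi$, and $\im K_\xi(\theta_0,\theta_0)$ has opposite signs at the endpoints of $\Xi$.
\item[(b)] For $\xi\in\Xi$ the numbers $F_0'(\theta_0)$ and $\varkappa=F_\xi'(\theta_0)/F_0'(\theta_0)$ are positive. The function $F_\xi-\varkappa F_0$ attains its maximum over $[0,1]$ only at $\theta_0$, and has negative second derivative there.
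\end{itemize}
Then the conclusion of Theorem~\ref{counter} holds for this pair $k,m$.
\end{lemma}

\begin{proof}
\textsc{Step 1: The map.} Let $\delta_\eps\ge0$ be smooth, with integral $1$ and support $I=[\theta_0-\eps,\theta_0+\eps]$. Fix a compact interval $J\subset(0,1)$ around $\theta_0$ and let $\mathcal B=C^0[0,1]\cap C^2(J)$.

As $\eps\to0$, the operator $f\mapsto K_\xi(\delta_\eps f)$ on $\mathcal B$ converges in norm, uniformly in $\xi\in\Xi$, to the rank one operator $f\mapsto f(\theta_0)K_\xi(\cdot,\theta_0)$. So it has a simple eigenvalue close to $K_\xi(\theta_0,\theta_0)$ which depends continuously on $\xi$. By (a), this eigenvalue is real and negative for some $\xi\in\Xi$. We obtain $\nu>0$ and a function $f_1$ with
\[
f_1=K_\xi(-\nu\delta_\eps f_1),
\]
where $f_1$ is close in $\mathcal B$ to $K_\xi(\cdot,\theta_0)/K_\xi(\theta_0,\theta_0)$.

Consider the closed convex set of nonnegative $q\in C^0(I)$ with $\int\delta_\eps q=1$. For all such $q$, the function $K_0(\delta_\eps q)$ is close in $\mathcal B$ to $K_0(\cdot,\theta_0)$. By (b), the functions $|f_1|\,|f_1|'/(K_0(\delta_\eps q))'$ are uniformly positive and bounded in $C^1(I)$. Normalizing them defines a compact continuous map of the set into itself, which has a fixed point by Schauder's theorem. A suitable positive multiple $f_0$ of the corresponding $K_0(\delta_\eps q)$ satisfies
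\[
f_0=K_0\big(\nu\delta_\eps|f_1|\,|f_1|'/f_0'\big).
\]
Both $f_0$ and $f_1$ are smooth, by bootstrapping in \eqref{ode}. Define
\[
u(x)=\big(f_0(\theta),\,|x|^{i\xi}f_1(\theta),\,0\big)\in\R\times\C\times\R=\R^4.
\]
Then $|\nabla^ju|\le C_j|x|^{-j}$, so $u\in H^k$ on bounded subsets of $\R^m_+$. It has no limit at $0$.

\textsc{Step 2: A convex obstacle.} Fix $\eps$ small. By (b), on a neighborhood of $I$ we have $f_0'>0$ and $|f_1|=R(f_0)$, where $R$ is smooth and positive and $R''<0$. Also by (b), for each $\tilde\theta\in I$ all points $(f_0,|f_1|)(\theta)$ with $\theta\ne\tilde\theta$ lie strictly below the tangent line of $R$ at $f_0(\tilde\theta)$. Hence the compact image $\Sigma$ of $u$ lies in the convex set
\[
\mathcal C=\{(z,\zeta,t):|\zeta|\le R(\tilde z)+R'(\tilde z)(z-\tilde z)\text{ for all }\tilde z\in f_0(I)\}.
\]
It touches $\partial\mathcal C$ only along the part $\Sigma_I$ which corresponds to $\theta\in I$. By \eqref{solve}, $(-\Delta)^ku$ vanishes for $\theta\notin I$. For $\theta\in I$ it is a nonnegative multiple of $(R'(f_0),-|x|^{i\xi}f_1/|f_1|,0)$. Therefore
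\begin{equation}\label{obstacle}
(-\Delta)^ku(x)\cdot(p-u(x))\ge0\qquad\text{for all }p\in\mathcal C.
\end{equation}

\textsc{Step 3: The target.} Let $\beta(z,\zeta)\in[0,1]$ be a smooth cut-off function which equals $1$ near $\Sigma_I$ and is supported close to it. Put
\[
\Phi(z,\zeta,t)=\beta\,(|\zeta|-R(z))+(1-\beta)\,t.
\]
Then $\Phi=0$ on $\Sigma$. Its gradient never vanishes, since $\partial_t\Phi\ne0$ where $\beta<1$ and $\nabla\beta=0$ where $\beta=1$. Because $R$ is concave, $\Sigma$ has a bounded open neighborhood $O$ with $O\cap\{\Phi\le0\}\subset\mathcal C$.

Let $\Psi\ge0$ be a smooth function of quadratic growth whose zero set is a compact neighborhood of $\Sigma$ in $O$. The function $-\Phi/\Psi$ is bounded outside $O$. By Sard's theorem it has a regular value $A>0$ on $\{\Psi>0\}$ exceeding this bound. Then $\{\Phi+A\Psi=0\}$ is a smooth compact hypersurface contained in $\mathcal C$. Let $\n$ be its component containing $\Sigma$.

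\textsc{Step 4: Minimality.} Let $\Omega\subset\R^m_+$ be a smooth bounded convex domain containing $B_1\cap\R^m_+$. Near the origin of $\R^4$, the target coincides with the hyperplane $\{t=0\}$. Let $\chi$ be smooth, with $\chi=0$ near $0$ and $\chi=1$ outside $B_{1/2}$. Near $\partial\Omega$ the map $\chi u$ is smooth, takes values in $\n$, and has the same Dirichlet data as $u$. Extending it across $\partial\Omega$ and projecting onto $\n$ gives $\vp$.

If $v$ is any competitor, then
\[
E_k(v)-E_k(u)=\int_\Omega|\nabla^k(v-u)|^2+2\int_\Omega(-\Delta)^ku\cdot(v-u).
\]
The integration by parts is justified by density and Hardy's inequality, since $|\Delta^ku|\le C|x|^{-2k}$ and $m>2k$. By \eqref{obstacle}, $u$ is the unique minimizer.
\end{proof}

\begin{lemma}\label{largek}
The assumptions of Lemma~\ref{criterion} hold if $m=2k+7$ and $k$ is large.
\end{lemma}

\begin{proof}
Let $\theta_0=(\sqrt5-1)/2$, so that $\varrho_0^2=1-\theta_0^2=\theta_0$. Write $\xi=ck$ with $0\le c\le1$, and put $p=\varrho\varrho_0$ and $q=\theta\theta_0$. We apply the saddle point method to \eqref{kernel} with $\tilde\theta=\theta_0$. We have $1-X=(1-p-q)+p(1-s)+2q\tau$, where $1-p-q\ge0$ with equality only at $\theta=\theta_0$. Hence
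\begin{equation}\label{corner}
\tau(1-s^2)\le C(1-X)^2\qquad\text{uniformly in }\theta\in[0,1].
\end{equation}

\textsc{Step 1: The contour.} For $X=\cos\omega$ with $0<\omega<\pi$, the function $\sigma\mapsto-\log(\cos\sigma-X)-c\sigma$ is strictly convex on $(-\omega,\omega)$. Let $\sigma=\sigma(X)$ be its minimum point, let $j(X)$ be its minimum value, and put $z=\cos\sigma-X$. Then $0\le\sigma\le\pi/2$ and
\[
\sin\sigma=cz,\qquad z\ge\frac{1-X}2,\qquad j'=\frac1z,\qquad j''=\frac{\cos\sigma}{z^2(\cos\sigma+c\sin\sigma)}\le\frac1{z^2}.
\]
By Cauchy's theorem we may replace $t$ by $t+i\sigma(X)$ in \eqref{kernel}. The integrand becomes $e^{k\Phi}a$, where
\begin{align*}
\Phi&=\log\tau+\log(1-s^2)-\log(\cosh(t+i\sigma)-X)+ic(t+i\sigma),\\
a&=\tau^{-1}(1-s^2)^{3/2}(\cosh(t+i\sigma)-X)^{-7/2}e^{7(t+i\sigma)/2}.
\end{align*}
We have
\[
|\cosh(t+i\sigma)-X|^2=(\cosh t-\cos(\omega+\sigma))(\cosh t-\cos(\omega-\sigma))\ge(\cosh t-1)^2+z^2.
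\]
So $\re\Phi$ is maximal in $t$ only at $t=0$. There $\partial_t\Phi=0$ and $\partial_t^2\Phi=-c^2-z^{-1}\cos\sigma<0$, and $\Phi$ takes the real value
\[
\Psi(s,\tau)=\log\tau+\log(1-s^2)+j(X).
\]
By \eqref{corner}, $\Psi\to-\infty$ as $\tau(1-s^2)\to0$, and
\begin{equation}\label{dominate}
|e^{8\Phi}a|\,\big(1+|\cosh(t+i\sigma)-X|^{-2}\big)\le Ce^{-|t|}.
\end{equation}

\textsc{Step 2: The maximum of $\Psi$.} Let $0<\theta<1$ and put $b=\sqrt{z^2+p^2}$. At a maximum point of $\Psi$ we have
\[
\frac{2s}{1-s^2}=\frac pz,\quad\text{that is, }ps=b-z,\qquad\text{and}\qquad\tau=\min\Big\{1,\frac z{2q}\Big\}.
\]
Hence $\cos\sigma=X+z=g(z):=b+q-\min\{2q,z\}$, and
\begin{equation}\label{root}
g(z)^2+c^2z^2=1.
\end{equation}
The function $g$ is positive and strictly convex, and $g(0)\le1$. So \eqref{root} has at most one positive root, and the maximum point is unique. At this point
\[
\partial_s^2\Psi\le-\frac{2(1+s^2)}{(1-s^2)^2}+\frac{p^2}{z^2}=-\frac2{1-s^2}<0.
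\]
If $z>2q$, then also $\tau=1$ and $\partial_\tau\Psi>0$. For $c=0$ the root is $z=\theta+\theta_0>2q$, and $b=1+q$. For $c>0$ the root is smaller than $\theta+\theta_0$.

Let $\theta=\theta_0$, so that $p=\theta_0$ and $q=\theta_0^2$. For $\sigma$ in a small closed interval around $2\pi/7$ put
\[
z=\sqrt{(\cos\sigma+q)^2-p^2},\qquad c=\sin\sigma/z.
\]
At $\sigma=2\pi/7$ we find $z=0.793\ldots>2q=0.763\ldots$ and $c=0.985\ldots<1$. So $z$ solves \eqref{root}, and the shift at the maximum point is the prescribed $\sigma$. The number $c$ increases with $\sigma$. We let $\Xi$ be the resulting interval of values $ck$. From now on, $c>0$ refers to this interval.

\textsc{Step 3: Dependence on $\theta$.} Let $S_c(\theta)=\log\theta+\max\Psi$. Since the maximum point is unique, $S_c$ is $C^1$ on $(0,1)$, and
\begin{equation}\label{slope}
\theta S_c'=1+\frac{\theta\,\partial_\theta X}z=\frac1z\Big(\max\{z-q,q\}-\frac{\theta^2\varrho_0^2}{z+b}\Big).
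\end{equation}
In particular $\theta S_0'=1/(1+\theta)$. We claim that for $c>0$
\begin{equation}\label{signs}
S_c'>0\quad\text{on }(0,\theta_0],\qquad S_c'<S_0'\quad\text{on }[\theta_0,1).
\end{equation}
The first inequality holds because $z+b>p\ge\varrho_0^2$ and $q\ge\theta^2$ when $\theta\le\theta_0$.

For $z\ge2q$ the right side of \eqref{slope} is strictly increasing in $z$. This gives the second inequality whenever $z\ge2q$, and in particular at $\theta_0$. Suppose that $z<2q$ and $\theta>\theta_0$, and put $v=z+b$. Then $z=(v^2-p^2)/(2v)$, and so
\[
\theta S_c'=\frac{2\theta(\theta_0v-\theta\varrho_0^2)}{v^2-p^2}.
\]
The desired inequality is equivalent to
\[
\big(v-\theta\theta_0(1+\theta)\big)^2+\theta_0(1+\theta)^2\big(2\theta-1-\theta_0\theta^2\big)>0.
\]
It holds because $2\theta-1-\theta_0\theta^2$ vanishes at $\theta_0$ and increases on $[\theta_0,1]$.

\textsc{Step 4: Asymptotics.} Fix a small interval $J$ around $\theta_0$ on which $z>2q$ and $0<S_c'<S_0'$. For $\theta\in J$ the maximum of $\re\Phi$ is unique and nondegenerate in $(t,s)$, and it lies on $\{\tau=1\}$ with $\partial_\tau\Phi>0$. The Hessian of $\Phi$ in $(t,s)$ is real there, and $a$ has argument $7\sigma/2$. We apply Laplace's method to \eqref{kernel} and to its first two $\theta$-derivatives, which we take before shifting the contour. The bound \eqref{dominate} controls the region away from the maximum. We obtain, uniformly for $\theta\in J$ and $\xi\in\Xi\cup\{0\}$,
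\[
\partial_\theta^nK_\xi(\theta,\theta_0)=\theta_0^k\,k^{n-2}e^{kS_c}\big(A_c\,e^{7i\sigma/2}(S_c')^n+o(1)\big),\qquad n=0,1,2,
\]
where $A_c(\theta)$ is continuous and positive. At $\theta_0$ the phase $7\sigma/2$ crosses $\pi$. This proves (a).

It also follows that $F_\xi^{(n)}=k^nF_\xi\,((S_c')^n+o(1))$ on $J$ for $n=1,2$. Hence $F_0'$ and $F_\xi'$ are positive on $J$, and
\[
\big(\log(F_\xi'/F_0')\big)'=k(S_c'-S_0'+o(1))<0.
\]
Thus $\theta_0$ is the only maximum point of $F_\xi-\varkappa F_0$ in $J$, and it is nondegenerate. The maximum value is $1-\varkappa$, where $\varkappa=S_c'(\theta_0)/S_0'(\theta_0)+o(1)$ stays in a compact subset of $(0,1)$.

By \eqref{dominate}, $F_\xi\le Ck^2e^{k(S_c-S_c(\theta_0))}$ on $(0,1]$. For $\xi=0$ the integrand is positive, so $F_0\ge e^{k(S_0-S_0(\theta_0)-o(1))}$ uniformly on $[\theta_0,1]$. By \eqref{signs}, $F_\xi\to0$ uniformly to the left of $J$, and $F_\xi/F_0\to0$ uniformly to the right of $J$. This proves (b).
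\end{proof}

\begin{lemma}\label{largem}
The assumptions of Lemma~\ref{criterion} hold if $k\ge3$ is fixed and $m$ is large.
\end{lemma}

\begin{proof}
Put $\theta=y/m$, $\theta_0=y_0/m$ and $\xi=cm$. As $m\to\infty$, each factor of \eqref{ode}, divided by $m^2$, tends to $\mu^2-\partial_y^2$, where $\mu=\sqrt{c^2-ic}$ and $\re\mu\ge0$.

\textsc{Step 1: The model problem.} Writing $(\mu^2-\partial_y^2)^k=(\mu-\partial_y)^k(\mu+\partial_y)^k$, we find its Dirichlet Green function on the half-line:
\[
G_\mu(y,y_0)=\frac1{((k-1)!)^2}\int_0^{\min\{y,y_0\}}\big((y-r)(y_0-r)\big)^{k-1}e^{-\mu(y+y_0-2r)}\,dr.
\]
Let $c>0$, and let $g$ be the decaying fundamental solution on the whole line. Then $G_\mu(y,y_0)-g(y-y_0)$ and its $y$-derivatives are exponentially small as $y_0\to\infty$, uniformly in $y\ge0$. From $\hat g(\eta)=(\eta^2+\mu^2)^{-k}$ we see that $g$ is even, that $g(0)$ is a positive multiple of $\mu^{1-2k}$, and that $s(g''-\mu^2g)=(2k-2)g'$. Consequently
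\[
(|g|^2)''-\frac{2k-2}s(|g|^2)'\ge2c^2|g|^2\quad\text{for }s\ne0,\qquad g''(0)=-\frac{\mu^2g(0)}{2k-3}.
\]
So $|g|$ attains its maximum only at $0$, and this maximum is nondegenerate.

The argument of $g(0)$ is $(k-\frac12)\arctan(1/c)$. Since $k\ge3$, it crosses $\pi$ transversally at $c_*=\cot\frac{2\pi}{2k-1}>0$. Choose a large $y_0$ with $e^{-2\mu(c_*)y_0}<0$, and let $c$ range over $|c-c_*|\le y_0^{-2}$. Then $G_\mu(y_0,y_0)$ has the properties required in (a). Moreover,
\[
\partial_yG_\mu(y_0,y_0)=\frac{y_0^{2k-2}e^{-2\mu y_0}}{2((k-1)!)^2}.
\]
Hence $F=|G_\mu(\cdot,y_0)/G_\mu(y_0,y_0)|$ has at $y_0$ a positive, exponentially small derivative. There are also $\eta,\eta'>0$, independent of $y_0$, such that
\begin{equation}\label{pulse}
F''\le-\eta'\quad\text{for }|y-y_0|\le\eta,\qquad F\le1-\eta'\quad\text{for }|y-y_0|\ge\eta.
\end{equation}

\textsc{Step 2: Convergence.} Fix $y_0$. The function $K_\xi(\cdot,\theta_0)$ vanishes to order $k$ at $0$ and solves the rescaled equation \eqref{ode} with right side $b\delta_{y_0}$ for some $b>0$. Let $f$ be its positive multiple for which the vector formed by $b$ and the Cauchy data at $y=0$ has length one. Along subsequences $f$ converges in $C^2_{loc}$, and smoothly away from $y_0$, to a nonzero solution of $(\mu^2-\partial_y^2)^kf_\infty=b\delta_{y_0}$. Here $b\ge0$, and $f_\infty$ has zero Dirichlet data.

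Suppose that $c>0$. Let $f_j$ be the result of applying $j$ of the rescaled factors to $f$. On the spherical cap $\{y>y_0+1\}$ these functions are smooth, $f_k=0$, and Kato's inequality gives
\[
(c^2-m^{-2}\Delta_S)|f_j|\le|f_{j+1}|.
\]
For small $\eps>0$ we have $(c^2-m^{-2}\Delta_S)e^{-\eps y}\ge\frac12c^2e^{-\eps y}$. By the maximum principle and descending induction, $|f_j|\le Ce^{-\eps y}$ on the cap, uniformly in $m$. So $f_\infty$ decays and is a positive multiple of $G_\mu(\cdot,y_0)$, and the convergence is uniform on the whole range $0\le y\le m$. This proves (a).

Suppose that $\xi=0$, and fix $y\ge3y_0$. We compare the integrands of \eqref{kernel} at $\theta$ and at $\theta_0$. If $s\ge\frac12$, then
\[
X(\theta_0)-X(\theta)\ge(\theta-\theta_0)\big(\tfrac14(\theta+\theta_0)-\theta_0\big)\ge0.
\]
If $s<\frac12$, then $\cosh t-X\ge\frac13$ and $X(\theta_0)-X(\theta)=O(m^{-2})$. It follows that $0\le f_\infty(y)\le(y/y_0)^kf_\infty(y_0)$. Therefore $f_\infty=bG_0(\cdot,y_0)+b'y^k$ with $b,b'\ge0$. In particular $f_\infty'(y_0)\ge(k-\frac12)f_\infty(y_0)/y_0>0$, and $|f_\infty''|\le C_kf_\infty(y_0)/y_0^2$ on $[0,2y_0]$.

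Thus every limit of $\varkappa$ as $m\to\infty$ is positive and exponentially small in $y_0$. Since $F_0\ge0$, condition (b) follows from \eqref{pulse} if first $y_0$ and then $m$ is chosen large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Combine Lemma~\ref{criterion} with Lemma~\ref{largek} in case (i) and with Lemma~\ref{largem} in case (ii).
\end{proof}

\appendix
\section{}\label{app}

\begin{proof}[Proof of Lemma~\ref{smooth}]
In the interior case we replace $\Omega$ by a ball around $a$, and $\vp$ by $0$. We use two facts about the Dirichlet problem for $(-\Delta)^k$ in a smooth bounded domain \cite[Chapters 2 and 4]{GGS}. First, the Green function satisfies $|\nabla_x^i\nabla_y^jG|\le C|x-y|^{2k-m-i-j}$. Second, for $n\ge0$ and $1<s<\infty$, a right side in $W^{n+1-k,s}$ produces a solution in $W^{n+1+k,s}$.

Let $g=1+\sum_{i=1}^k|\nabla^iu|^{1/i}$ in a small neighborhood of $a$ in $\Omega$, and let $g=0$ elsewhere. By \eqref{moser} and the assumption,
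\begin{equation}\label{gm}
\rho^{-m}\int_{B_\rho(x)}g^{2k}\le C\rho^{-2k\lambda},\qquad\lambda=1-\beta/k<1.
\end{equation}

Put $P=I-D\pi_\n(u)$. Equation \eqref{EL} reads $\int\nabla^ku\cdot\nabla^k\zeta=\int\nabla^ku\cdot\nabla^k(P\zeta)$. On the right, the coefficient of $\nabla^k\zeta$ is $P\nabla^ku$. Differentiating $P\nabla u=0$ shows that it equals $\sum_{i=1}^{k-1}\nabla^iP*\nabla^{k-i}u$. So this term can be integrated by parts once. The same is true of the terms containing $\nabla^k\zeta$ which arise when we subtract $\vp$ and multiply by a cut-off function $\eta$. Hence $f=\eta(u-\vp)\in W_0^{k,2}(\Omega)$ satisfies
\[
\int\nabla^kf\cdot\nabla^k\zeta=\sum_{j=0}^{k-1}\int F_j\cdot\nabla^j\zeta,\qquad|F_j|\le Cg^{2k-j},
\]
for smooth $\zeta$ with zero Dirichlet data. Each $F_j$ is a polynomial in $\nabla u,\dots,\nabla^ku$ with coefficients depending smoothly on $(x,u)$. Green's representation gives, for $1\le i\le k$,
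\[
|\nabla^if(x)|\le C\sum_{q=k+1}^{2k}\int|x-y|^{q-i-m}g(y)^q\,dy.
\]

We now use Hedberg's argument \cite{H}. Let $\mu^{2k}$ be the Hardy--Littlewood maximal function of $g^{2k}$ at $x$. Choose $\vartheta\in(0,1)$ with $\lambda(q-i\vartheta)<q-i$ for all the above $q$ and $i$. By \eqref{gm} and H\"older's inequality, each integral is bounded by a constant times
\[
\sum_\rho\rho^{q-i}\min\{\mu,\rho^{-\lambda}\}^q\le\mu^{i\vartheta}\sum_\rho\rho^{q-i-\lambda(q-i\vartheta)}\le C\mu^{i\vartheta},
\]
where $\rho$ runs over the dyadic radii not exceeding $1$. Thus $g\le C(1+\mu^\vartheta)$ on a smaller neighborhood of $a$.

The weak maximal inequality now gives $g^{2k}\in L^s$ there for some $s>1$. Each repetition of the argument, with the strong maximal inequality, improves $s$ to $s/\vartheta$. So $u\in W^{k,s}$ near $a$ for all finite $s$. Finally, if $u\in W^{k+n,s}$ near $a$ for all $s$, then $F_j\in W^{n,s}$ and hence $u\in W^{k+n+1,s}$ near $a$ for all $s$. By induction, $u$ is smooth.
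\end{proof}

\end{document}
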